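\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbf R}
\newcommand{\zz}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bq}{\mathbf q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ts}{\mathsf s}
\newcommand{\Ifin}{\mathcal I_{\mathrm{fin}}}
\newcommand{\Ilog}{\mathcal I_{\log}}

\title{The optimal growth exponent for the conservation of specific entropy\\ in infinite anharmonic systems}
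\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider translation-invariant lattices of classical oscillators with finite-range interactions, in any dimension. If the Hessians of the potentials are bounded by the square of the local energy, we prove that the specific entropy is constant along every translation-invariant random solution of finite specific energy. This removes both the higher moments and the dominant pinning from a theorem of Pozzoli and Raqu\'epas, and covers Fermi--Pasta--Ulam--Tsingou, Toda and Lennard-Jones interactions. The exponent~$2$ is optimal in every dimension: for each larger exponent, we construct a smooth, harmonically coupled system and a solution of finite specific energy whose specific entropy changes in finite time.
\end{abstract}

\section{Introduction}

Liouville's theorem fixes the entropy of a finite Hamiltonian system. Whether the entropy per site of an infinite system is likewise fixed at finite times is a question raised by Ruelle~\cite{R67}. When it is, any gain of entropy on the way to equilibrium has to appear as a jump at infinite time; this is one starting point of the structural theory of~\cite{JPT}.

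Conservation was proved by Lanford and Robinson for quantum spin systems~\cite{LR68}, and by Lanford for a class of one-dimensional classical gases~\cite{L69}. See~\cite{JPS} for a recent treatment of quantum spins with polynomially decaying interactions. For anharmonic crystals, the best result known to us is that of Pozzoli and Raqu\'epas~\cite[Thm.~4.1]{PR}. It applies on $\zz^\nu$ under three main restrictions:
\begin{enumerate}
\item the one-site energy has a finite moment of some order $\zeta>\max\{1,\nu/2\}$;
\item the squared interaction forces are dominated by the pinning, as in~\cite{LLL};
\item the Hessians of the potentials grow at most linearly in the pinning energy.
\end{enumerate}
These conditions serve to construct a flow and to approximate it by finite-volume flows. The second one excludes, for instance, a quartic interaction with quartic pinning. Flows without dominant pinning were constructed in~\cite{BM}, for polynomial potentials, under a restriction linking the degree to the dimension and for data with logarithmic energy growth.

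We remove the first two restrictions and find the optimal exponent in the third. Suppose that the Hessians are bounded by the power $\theta$ of the local energy.
\begin{itemize}
\item If $\theta\le2$, then \emph{every} translation-invariant random solution of finite specific energy conserves the specific entropy (Theorem~\ref{thm:main}). If the potentials are bounded below, or if the pinning dominates, such a solution starts from every translation-invariant state of finite specific energy (Proposition~\ref{prop:exist}).
\item For every $\theta>2$ and every $\nu\ge1$, conservation fails for some system that satisfies all the other assumptions made in~\cite{PR} on the interactions (Theorem~\ref{thm:sharp}).
\end{itemize}
Without pinning, we also require a logarithmic moment of the positions, so that the entropy is defined. We neither use nor claim uniqueness of solutions of finite specific energy.

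As in~\cite{LR68,PR}, time reversal and upper semicontinuity reduce conservation to a lower bound on the entropy of approximating states. However, we do not approximate the dynamics. We add Gaussian noise to the solution and estimate a commutator, in the spirit of DiPerna and Lions~\cite{DL}; the use of Lipschitz bounds on large sets is reminiscent of~\cite{CDL}. The noise is squeezed in position and stretched in momentum according to the local frequency, which is where the exponent $2$ comes from. Its size grows exponentially in time, and the entropy gained in this way absorbs the commutator.

The counterexample is related to the Tikhonov-type solutions that arrive from infinity; see e.g.~\cite[\S1]{BM}. Here, such solutions must also have finite specific energy, carry a positive amount of information per site, and tolerate the noise present in a state of finite specific entropy. We borrow the idea of steering by small perturbations of a chaotic motion from~\cite{SOGY}, and the symbolic description of strongly kicked particles from~\cite{AA}.

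\paragraph*{Organization of the article} Section~\ref{sec:prelim} contains the assumptions, the notion of solution and its existence. Conservation is proved in Section~\ref{sec:cons} and optimality in Section~\ref{sec:sharp}. The facts on entropy that we use are gathered in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Configurations and interactions}

Let $X$ be $\rr^m$ or $\rr^m/\zz^m$. A configuration is a family $x=(q_i,p_i)_{i\in\zz^\nu}$ of points of $X\times\rr^m$. Throughout, the potentials $W_\Delta:X^\Delta\to(-\infty,\infty]$, $\Delta\Subset\zz^\nu$, form a translation-invariant family, are continuous, are $C^2$ where they are finite, and vanish when the $\ell^\infty$-diameter of $\Delta$ exceeds some $D$. The equations of motion are
\begin{equation}\label{eq:dyn}
\dot q_i=p_i,\qquad \dot p_i=F_i(\bq):=-\sum_{\Delta\ni i}\partial_{q_i}W_\Delta(\bq).
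\end{equation}
The force $F_i$ depends only on the positions in $i+B$, where $B:=\{-D,\dots,D\}^\nu$. The letter $C$ denotes constants that may change from line to line. Our growth assumption is the following.

\begin{description}
\item[G$_\theta$] There is a function $U:X^B\to[1,\infty]$ such that $U^{-1/2}$ is Lipschitz and, wherever $U<\infty$,
\[ |W_\Delta|\le CU,\qquad |\nabla^2W_\Delta|\le CU^\theta\qquad\text{for all }\Delta\ni0. \]
\end{description}
We write $U_i(\bq)$ for $U$ evaluated on the positions in $i+B$. In the two concrete settings below, $U$ is the local potential energy.

\begin{description}
\item[LB$_\theta$] (Lower-bounded potentials.) All $W_\Delta$ are nonnegative, and
$|\nabla^2W_\Delta|\le C(1+\sum_{\Delta'\subseteq\Delta}W_{\Delta'})^\theta$. We then take $U:=1+\sum_{\Delta\subseteq B}W_\Delta$.
\item[DP$_\theta$] (Dominant pinning.) All $W_\Delta$ are finite and $W_{\{0\}}\ge0$. With $u_\Delta:=1+\sum_{j\in\Delta}W_{\{j\}}$, we have $|\nabla^2W_\Delta|\le Cu_\Delta^\theta$ for all $\Delta$, and $|W_\Delta|+|\nabla W_\Delta|^2\le Cu_\Delta$ when $\#\Delta\ge2$. We then take $U:=u_B$.
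\end{description}

\begin{example}
The assumptions of~\cite{PR} imply (DP$_1$). Indeed, their conditions (D1)--(D3) bound sums over $\Delta\subseteq\Lambda$ for every $\Lambda$, and inclusion--exclusion isolates each term.
\end{example}

\begin{example}
Up to additive constants, (LB$_1$) holds when the one-body and pair potentials are polynomials, bounded below, in $q_i$ and $q_i-q_j$ (for $m=1$) or in $|q_i|^2$ and $|q_i-q_j|^2$. The degrees are arbitrary and the pinning may be absent. It also holds for the Toda interaction. Lennard-Jones bonds satisfy (LB$_{7/6}$).
\end{example}

\begin{lemma}\label{lem:glaeser}
Each of \textup{(LB$_2$)} and \textup{(DP$_2$)} implies \textup{(G$_2$)}.
\end{lemma}
\begin{proof}
In both cases $|\nabla^2U|\le CU^2$, and only the Lipschitz property needs a proof. We argue as for Glaeser's inequality. Start from a point where $U=u<\infty$ and $|\nabla U|=g>0$, and move at unit speed along the straight line of direction $-\nabla U$. While $U$ decreases, its second derivative is at most $Cu^2$. It therefore decreases over a distance at least $g/(Cu^2)$, by at least $g^2/(2Cu^2)$. Since $U\geq0$, we get $g^2\le2Cu^3$. Thus the continuous function $U^{-1/2}$ has bounded gradient wherever it is nonzero.
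\end{proof}

\begin{lemma}\label{lem:ext}
Assume \textup{(G$_2$)}. For every $\lambda\ge1$, there is a map $F_0^\lambda:X^B\to\rr^m$ that agrees with $F_0$ on $\{U\le\lambda\}$, is bounded by $C\lambda^{3/2}$ and is $C\lambda^2$-Lipschitz.
\end{lemma}
\begin{proof}
For a small constant $c>0$, we have $U\le4\lambda$ within distance $r=c\lambda^{-1/2}$ of $\{U\le\lambda\}$. Taylor's formula gives $r|\nabla W_\Delta|\le C\lambda+Cr^2\lambda^2$ on $\{U\le\lambda\}$, so $|F_0|\le C\lambda^{3/2}$ there. The Lipschitz bound on that set follows from the Hessian bound for points at distance at most $r$, and from the bound on $|F_0|$ for the others. Extend each component by McShane's theorem and truncate.
\end{proof}

\subsection{States and specific entropy}

Let $\Ilog$ be the set of translation-invariant probability measures on configurations under which $\ln(1+|x_0|)$ is integrable. Here $|x_0|=|q_0|+|p_0|$, and $|q_0|$ is the distance to the origin of $X$. We write $S$ for the differential entropy of a random vector, with $S=-\infty$ if there is no density. If $x$ has law $\mu\in\Ilog$, its specific entropy is the limit along growing cubes
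\[ s(\mu):=\lim_\Lambda\frac{S(x_\Lambda)}{\#\Lambda}\in[-\infty,\infty); \]
see Lemma~\ref{lem:basic}. The states of finite specific energy are the elements of
\[ \Ifin:=\Big\{\mu\in\Ilog:\int(|p_0|^2+U_0)\dd\mu<\infty\Big\}. \]
The assumptions of~\cite{PR} include $|q_0|\le CW_{\{0\}}$. Under them, $\Ifin$ consists of all translation-invariant states for which $\frac12|p_0|^2+W_{\{0\}}$ is integrable.

\subsection{The dynamics}

\begin{definition}
A \emph{finite-energy solution} on an interval $J\ni0$ is a random family of $C^1$ paths $(x_i(t))_{t\in J}$, $i\in\zz^\nu$, with translation-invariant law, such that:
\begin{enumerate}
\item almost surely, $U_i(\bq(t))<\infty$ and~\eqref{eq:dyn} holds for all $i$ and $t$;
\item the law of $x(0)$ is in $\Ifin$, and $t\mapsto\E[|p_0(t)|^2+U_0(\bq(t))]$ is locally bounded.
\end{enumerate}
We denote the law of $x(t)$ by $\mu_t$. Since $\dot q_0=p_0$, it belongs to $\Ifin$ for all $t\in J$.
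\end{definition}

The next lemma turns a bound on the time integral of the energy into a bound on its excursions. Fix $T>0$ and a $C^1$ path $\bq:[0,T]\to X^B$. A dyadic interval $I=[jT2^{-n},(j+1)T2^{-n})\subseteq[0,T)$ of generation $n\ge0$ is called \emph{bad} if $\sup_IU(\bq(\cdot))>2^n$. The parent of a bad interval is bad, so the bad intervals form a possibly empty binary tree.

\begin{lemma}\label{lem:tree}
If $U^{-1/2}$ is Lipschitz, the number $N$ of bad intervals satisfies
\[ N\le C_T\int_0^T\big(U(\bq(t))+|\dot\bq(t)|^2\big)\dd t\qquad\text{and}\qquad\sup_{[0,T]}U(\bq(\cdot))\le2^N. \]
\end{lemma}
\begin{proof}
Let $v^*$ be the dyadic maximal function of $v=\operatorname{Lip}(U^{-1/2})|\dot\bq|$. If $t$ lies in a bad interval of generation $n$, then $U(\bq(t))^{-1/2}\le2^{-n/2}+T2^{-n}v^*(t)$. Whichever term is the larger, we obtain $2^n\le4U(\bq(t))+T^2v^*(t)^2$. Summing a geometric series,
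\[ N=\int_0^T\sum_{\text{bad }I\ni t}\frac1{|I|}\dd t\le\frac2T\int_0^T\big(4U(\bq(t))+T^2v^*(t)^2\big)\dd t. \]
Doob's inequality $\|v^*\|_2\le2\|v\|_2$ gives the first bound. A time at which $U>2^N$ would produce $N+1$ bad intervals, which gives the second.
\end{proof}

\begin{proposition}[Existence]\label{prop:exist}
Under \textup{(LB$_2$)} or \textup{(DP$_2$)}, every $\mu\in\Ifin$ is the initial state of a finite-energy solution on $\rr$. Under \textup{(DP$_\theta$)}, for any $\theta$, every finite-energy solution conserves the mean of
$E_0:=\frac12|p_0|^2+\sum_{\Delta\ni0}W_\Delta/\#\Delta$.
\end{proposition}
\begin{proof}
Sample $x(0)$ from $\mu$. Independently, tile $\zz^\nu$ by cubes of side $l$ with a uniformly random offset, and delete the potentials that are not contained in a tile. Under (LB$_2$), the energy of each tile is conserved. Under (DP$_2$), the quantities $e_i=1+\frac12|p_i|^2+W_{\{i\}}$ satisfy $|\dot e_i|\le C\sum_je_j$, with $j$ ranging over the sites of $i+B$ in the tile of $i$. Their sum over a tile thus grows by a factor at most $\e^{C|t|}$. In both cases, the motion is global and has a translation-invariant law. Averaging over the offset, we find
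\[ \E\Big[\mathbf 1_{\mathcal G_l}\Big(U_0(\bq(t))+\sum_{j\in B}|p_j(t)|^2\Big)\Big]\le C\e^{C|t|} \]
uniformly in $l$, where $\mathcal G_l$ is the event that $B$ lies in one tile. Its probability tends to $1$.

Let $\mathcal C_{T,R}$ be the closed set of paths such that, on $[-T,T]$, $U_0\le R$ and the integrated form of~\eqref{eq:dyn} holds at site $0$. By Lemma~\ref{lem:tree} and Markov's inequality, its probability tends to $1$ as $l,R\to\infty$. On that set, $|\dot p_0|\le CR^{3/2}$ by Lemma~\ref{lem:ext}. Hence the laws are tight for locally uniform convergence at each site. Any limit point is a finite-energy solution, by the portmanteau theorem and Fatou's lemma.

For the last assertion we use the computation of~\cite[Prop.~3.4]{PR}:
\[ \dot E_0=\sum_{\Delta\supsetneq\{0\}}\Big(\frac1{\#\Delta}\sum_{j\in\Delta}p_j\cdot\partial_{q_j}W_\Delta-p_0\cdot\partial_{q_0}W_\Delta\Big). \]
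Under (DP$_\theta$), each product is bounded in $L^1$, locally uniformly in time. Translating $(\Delta,j)$ to $(\Delta-j,0)$ shows that the sum has mean zero.
\end{proof}

\section{Conservation of specific entropy}\label{sec:cons}

\begin{theorem}[Conservation at finite specific energy]\label{thm:main}
Assume \textup{(G$_2$)}. Along every finite-energy solution, $s(\mu_t)=s(\mu_0)$ for all $t\in J$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Reduction.} Up to a change of $J$, time translations and the time reversal $(q(t),p(t))\mapsto(q(-t),-p(-t))$ preserve the class of finite-energy solutions. Reversing the momenta preserves $s$. It therefore suffices to prove $s(\mu_T)\ge s(\mu_0)$ for $T>0$, and we may assume that $s(\mu_0)>-\infty$.

\medskip\noindent\textbf{Step 2: Local frequencies.} Let $\mathcal T_i$ be the tree of bad intervals for $U_i$ on $[0,T]$. Let $N_i$ be its size, and $N_i^{(n)}$ the number of its intervals of generation at least $n$. By Lemma~\ref{lem:tree}, $\E N_0<\infty$, so $\E N_0^{(n)}\to0$ as $n\to\infty$. Fix $n$ and set
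\[ \lambda_i(t):=2^n+\sum_{\substack{I\in\mathcal T_i,\ I\ni t\\ |I|\le T2^{-n}}}\frac T{|I|},\qquad \omega_i(t):=\max_{j\in i+B}\lambda_j(t), \]
extended to $t=T$ by left continuity. If the sum has $l$ terms, then $\lambda_i(t)=2^{n+l}$, and the interval of generation $n+l$ containing $t$ is not bad. Consequently, with $\operatorname{TV}$ denoting total variation on $[0,T]$,
\begin{equation}\label{eq:freq}
U_i(\bq(t))\le\lambda_i(t),\qquad \E\int_0^T\omega_0\dd t<\infty,\qquad \E\operatorname{TV}(\ln\omega_0)\le C\,\E N_0^{(n)}.
\end{equation}
Here and below, $C$ does not depend on $n$.

The step function $\lambda_0$ is a countably valued random variable. Its Shannon entropy $h_n$ tends to $0$ as $n\to\infty$. Indeed, there are at most $4^N$ binary trees of size $N$, so $\E N_0<\infty$ implies that $\mathcal T_0$ has finite Shannon entropy. Moreover, $\lambda_0$ is a function of $\mathcal T_0$ and is the same for all trees with $N_0^{(n)}=0$, an event of probability $\pi_n\to1$. So $h_n$ is at most $-\pi_n\ln\pi_n$ plus a vanishing tail of the series defining the entropy of $\mathcal T_0$.

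\medskip\noindent\textbf{Step 3: Smoothing.} Fix $\varepsilon\in(0,1]$ and $L>0$, and put $\varepsilon_t=\varepsilon\e^{Lt}$. Let $g_i=(g_i^q,g_i^p)$ be independent standard Gaussian vectors in $\rr^{2m}$, independent of the solution. Define $\tilde x(t)$ by
\[ \tilde q_i=q_i+\varepsilon_t\,\omega_i^{-1/2}g_i^q,\qquad \tilde p_i=p_i+\varepsilon_t\,\omega_i^{1/2}g_i^p. \]
Its law $\tilde\mu_t$ is translation invariant.

Fix a cube $\Lambda$ and let $Z=(\lambda_i)_{i\in\Lambda+B}$. Condition on a value $z$ of $Z$ of positive probability, and write $\E_z$ and $S_z$ for the resulting expectation and entropy. The Gaussian vectors remain independent of the solution. For $i\in\Lambda$, the function $\omega_i$ is now deterministic, $|\dot p_i|\le C\omega_i^{3/2}$, and hence $\sup_t|p_i(t)|$ is square integrable. Between the jumps of the $\omega_i$, Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:deriv}
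\frac{\mathrm d}{\mathrm dt}S_z(\tilde x_\Lambda)=\sum_{i\in\Lambda}\big(L\,\E_z|\hat g_i|^2+R_i\big),\qquad
R_i:=\frac1{\varepsilon_t}\E_z\big[\omega_i^{1/2}\hat g_i^q\cdot p_i+\omega_i^{-1/2}\hat g_i^p\cdot F_i(\bq)\big],
\end{equation}
where $\hat g_i=\E_z[g_i\,|\,\tilde x_\Lambda(t)]$.

\medskip\noindent\textbf{Step 4: The commutator.} Since $\tilde p_i$ is independent of $g_i^q$, we have $\E_z[\hat g_i^q\cdot\tilde p_i]=\E_z[g_i^q\cdot\tilde p_i]=0$. We may thus replace $p_i$ by $p_i-\tilde p_i$ in $R_i$. The first term of $R_i$ is then bounded in absolute value by $C\omega_i(\E_z|\hat g_i|^2)^{1/2}$.

Suppose that $i+B\subseteq\Lambda$, and let $F_i^\lambda$ be the translate of the map in Lemma~\ref{lem:ext}. Then $F_i^{\lambda_i}(\tilde\bq)$ is a function of $\tilde x_\Lambda$ that is independent of $g_i^p$, so we may subtract it from $F_i(\bq)=F_i^{\lambda_i}(\bq)$ in $R_i$. Because $\omega_j\ge\lambda_i$ for all $j\in i+B$,
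\[ \frac{|F_i^{\lambda_i}(\bq)-F_i^{\lambda_i}(\tilde\bq)|}{\varepsilon_t\,\omega_i^{1/2}}\le C\sum_{j\in i+B}\frac{\lambda_i^2\,|g_j^q|}{(\omega_i\omega_j)^{1/2}}\le C\omega_i\sum_{j\in i+B}|g_j^q|. \]
Hence $|R_i|\le C\omega_i(\E_z|\hat g_i|^2)^{1/2}$. Using either $\E_z|\hat g_i|^2\le2m$ or Young's inequality,
\[ L\,\E_z|\hat g_i|^2+R_i\ge-C\min\{\omega_i,\omega_i^2/L\}. \]
At the remaining $o(\#\Lambda)$ sites, $|F_i|\le C\omega_i^{3/2}$ gives $|R_i|\le C\omega_i/\varepsilon$.

\medskip\noindent\textbf{Step 5: Limits.} By Lemma~\ref{lem:gauss}, the jumps of the $\omega_i$ change $S_z(\tilde x_\Lambda)$ by at most $m\sum_{i\in\Lambda}\operatorname{TV}(\ln\omega_i)$ in total. We integrate~\eqref{eq:deriv} and average over $z$. At the two endpoints, Lemmas~\ref{lem:basic} and~\ref{lem:gauss} give
\begin{align*}
S(\tilde x_\Lambda(T)|Z)&\le S(\tilde x_\Lambda(T)),\\
S(\tilde x_\Lambda(0)|Z)&\ge S(x_\Lambda(0)|Z)\ge S(x_\Lambda(0))-\#(\Lambda+B)\,h_n.
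\end{align*}
Dividing by $\#\Lambda$, letting $\Lambda$ grow and using~\eqref{eq:freq}, we obtain
\begin{equation}\label{eq:final}
s(\tilde\mu_T)\ge s(\mu_0)-h_n-C\,\E N_0^{(n)}-C\,\E\int_0^T\min\{\omega_0,\omega_0^2/L\}\dd t.
\end{equation}
The right-hand side does not depend on $\varepsilon$. As $\varepsilon\to0$, we have $\tilde x_i(T)\to x_i(T)$. Moreover, $\sup_{\varepsilon\le1}\ln(1+|\tilde x_0(T)|)$ is integrable, because $\ln\omega_0(T)$ is. By Lemma~\ref{lem:basic}, we may therefore replace $\tilde\mu_T$ by $\mu_T$ in~\eqref{eq:final}. The last term vanishes as $L\to\infty$, by dominated convergence. Letting $n\to\infty$ concludes the proof.
\end{proof}

Together with Lemma~\ref{lem:glaeser} and Proposition~\ref{prop:exist}, this gives the following.

\begin{corollary}
Assume \textup{(LB$_2$)} or \textup{(DP$_2$)}. In every dimension, each $\mu\in\Ifin$ is the initial state of a global finite-energy solution, and all such solutions conserve the specific entropy. Under \textup{(DP$_2$)}, they also conserve the specific energy.
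\end{corollary}

This contains Theorem~4.1 and Proposition~3.4 of~\cite{PR}, since the evolutions considered there are finite-energy solutions by~\cite[Lem.~3.1]{PR}.

\begin{remark}[Stretch variables]
An unpinned chain is usually described by $\dot r_i=p_{i+1}-p_i$ and $\dot p_i=V'(r_i)-V'(r_{i-1})$. If $V\ge0$ and $|V''|\le C(1+V)^2$, Theorem~\ref{thm:main} holds with $r$ in place of $q$ and $U=1+\sum_{|j|\le1}V(r_j)$. Only the first term of $R_i$ changes. Subtracting $\tilde p_{i+1}-\tilde p_i$ bounds it by $C(\omega_i+\omega_{i+1})(\E_z|\hat g_i|^2)^{1/2}$ in the interior of $\Lambda$. At the boundary, it is at most $C\varepsilon^{-1}(\omega_i+\E_z|p_{i+1}-p_i|^2)$.
\end{remark}

\section{Optimality of the exponent}\label{sec:sharp}

\begin{theorem}[Failure of conservation]\label{thm:sharp}
Let $\theta>2$, $\nu\ge1$ and $X=\rr^7$. There are a $C^\infty$ one-body potential and a harmonic nearest-neighbour coupling with the following properties.
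\begin{enumerate}
\item They satisfy \textup{(G$_\theta$)}, \textup{(LB$_\theta$)} and \textup{(DP$_\theta$)}, as well as all the assumptions of~\cite{PR} on the interactions except for the Hessian bound \textup{(D3)}.
\item There is a finite-energy solution on $[0,1]$, with uniformly bounded momenta, such that $s(\mu_0)$ is finite and $s(\mu_1)\ne s(\mu_0)$.
\end{enumerate}
\end{theorem}

It suffices to treat $\nu=1$, since independent chains can be placed on parallel lines. The sites will be arranged in an infinite binary tree. Each site amplifies a very weak signal, sent by its parent through the harmonic coupling, and then encodes the result in one signal for each of its two children. This allows an arbitrary message to arrive from infinity at the leaves.

\subsection{The potential}

Fix $\rho\in(1,\frac32)$ with $4\rho^{16}\le(2/\rho)^\theta$, and $\alpha\in(\frac1{2\rho},\frac12)$. Let $b$ be large. Unless stated otherwise, constants are independent of $b$ and of the level $k\ge0$, and $o(\cdot)$ refers to $b\to\infty$, uniformly in $k$. Set
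\begin{gather*}
b_k=b\rho^k,\qquad P_k=2^kb_k,\qquad K_k=\lceil b_k^2\rceil,\qquad \tau_k=(b_kP_k)^{-1},\\
a_k=\e^{-\sqrt{P_k}},\qquad \epsilon_k=\e^{-P_k},\qquad \kappa_k=\epsilon_k^{15},\qquad r_k=\epsilon_k^{1/2-\alpha}.
\end{gather*}
Thus $K_k$ and $1/\tau_k$ are bounded by powers of $P_k$, while $a_kP_k^C=o(1)$ for every $C$. Since $\epsilon_{k+1}=\epsilon_k^{2\rho}$,
\begin{equation}\label{eq:scales}
\kappa_k\le\epsilon_{k+1}^5,\qquad\kappa_{k+1}\le\kappa_k^2,\qquad\epsilon_{k+1}^\alpha=o(\epsilon_k).
\end{equation}
Let $n_k$ be the largest integer such that
\begin{equation}\label{eq:n}
\kappa_k^3(K_k+3)^{n_k}\le K_k^{-2}.
\end{equation}
For large $b$ we have $1\le n_k\le P_k-2$. Level $k$ will amplify between the times $t_k'$ and $t_k''$, and emit near the time $t_k$, where
\[ t_k=\rho^{-k},\qquad t_k'=\tfrac12(t_k+t_{k+1}),\qquad t_k''=t_k'+(n_k+1)\tau_k. \]
Note that $t_k''-t_k'\le1/b_k=o(t_k-t_{k+1})$. We omit the index $k$ when only one level is involved.

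Write $q=(\ell,q')$ and $q'=(z,w^+,w^-,y,c,\tilde c)$. The coordinate $\ell$ labels the level, $w=(w^+,w^-)$ carries the signals, $y$ is the amplifier, $c$ and $\tilde c$ are clocks, and $z$ is a spectator. We use the maximum norm on $\rr^2$. The coupling is
\[ W_{\{i,i+1\}}=\tfrac12(w_i^+-w_{i+1}^+)^2+\tfrac12(w_i^--w_{i+1}^-)^2. \]

Fix a smooth probability density $\psi$ supported in $(0,1)$. At level $k$, put
\[ \delta=K^{-4},\qquad\phi(\ts)=\delta^{-1}\psi(\ts/\delta),\qquad\Phi(\ts)=\sum_{j=1}^n\phi(\ts-j). \]
Choose a smooth, odd, $1$-periodic function $h$ with $|h|\le\frac12$, $|h'|\le CK$, and $h(\xi)=\xi$ for $|\xi|\le\frac12-\frac1K$. The \emph{amplifier potential} is
\[ V_k^\pm=-\frac{a^2}{\tau^2}\Big(\kappa^2\phi(\gamma)\,\xi\,w^\pm+K\Phi(\gamma)\int_0^\xi h\Big),\qquad \xi=\frac ya,\quad\gamma=\frac{c-t'}\tau. \]
The \emph{emitter potential} is $\tilde V_0=0$ and, for $k\ge1$,
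\[ \tilde V_k=-\frac{\kappa_{k-1}}{\epsilon_k}\,\psi\Big(\frac{\tilde c-t_k}{\epsilon_k}\Big)\,w\cdot f_k(y),\qquad
f_k(y)=\Big(\sin\frac{2\pi y}{r_k},\ \sin\frac{2\pi\lceil\epsilon_k^{-\alpha}\rceil y}{r_k}\Big). \]
We have $|f_k'|\le C\epsilon_k^{-1/2}$ and $|f_k''|\le C\epsilon_k^{-1}$. The image under $f_k$ of any interval of length $r_k$ is $2\pi\epsilon_k^\alpha$-dense in $[-1,1]^2$.

For bounded $q'$, the derivatives of $\tilde V_k$ of order at most two are $O(\epsilon_k^2)$, by~\eqref{eq:scales}. Those of $V_k^\pm$ are $O(a_kP_k^C)$, with the single exception of
\begin{equation}\label{eq:hess}
|\partial_y^2V_k^\pm|\le C\tau_k^{-2}K_k^6\le Cb^{16}(4\rho^{16})^k\le Cb^{16}(2/\rho)^{\theta k}.
\end{equation}
We now define
\[ W_{\{0\}}(q)=\Upsilon(\ell)+\Theta(q')+\chi(q')\sum_{k\ge0}\sum_\pm\chi_0\big(\ell\mp(k+1)\big)\,(V_k^\pm+\tilde V_k), \]
with smooth functions chosen as follows.
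\begin{itemize}
\item $\Upsilon\ge10$ is even and nondecreasing in $|\ell|$, equals $10(2/\rho)^k$ within distance $\frac13$ of $k+1$, and satisfies $|\Upsilon'|+|\Upsilon''|\le C\Upsilon$.
\item $\Theta\ge0$ is convex, vanishes on $[-11,11]^6$, has bounded Hessian and grows quadratically.
\item $\chi$ has compact support and equals $1$ on $[-11,11]^6$. The function $\chi_0$ is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac13,\frac13]$.
\end{itemize}
For large $b$, we have $|W_{\{0\}}-\Upsilon-\Theta|\le1$. Hence $W_{\{0\}}\ge9$ and $|q|+|w|^2+|\nabla W_{\{0\}}|\le CW_{\{0\}}$. The sublevel sets are compact, and the convex hull of $\{W_{\{0\}}\le E\}$ lies in $\{W_{\{0\}}\le2E+3\}$. By~\eqref{eq:hess}, $|\nabla^2W_{\{0\}}|\le C_bW_{\{0\}}^\theta$. This proves the first part of Theorem~\ref{thm:sharp}, with $U=u_B$.

\subsection{A single amplifier}

Fix a level and a sign. We study the motion of $(y,c)$ in the potential $V^\pm$, with a prescribed continuous input $w:[0,1]\to[-10,10]^2$ and with clock data $|c(0)|,|\dot c(0)-1|\le a$. In the time variable $\ts=(t-t')/\tau$, the equations are
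\begin{equation}\label{eq:amp}
\begin{aligned}
\xi''&=\kappa^2\phi(\gamma)w^\pm+K\Phi(\gamma)h(\xi),\\
\gamma''&=a^2\tau^{-2}\Big(\kappa^2\phi'(\gamma)\xi w^\pm+K\Phi'(\gamma)\int_0^\xi h\Big).
\end{aligned}
\end{equation}
The motion is free until $\ts=-1$. We parametrize the data of $y$ by writing $\xi(\ts)=\mathsf x+\mathsf v(\ts-1)$ for $\ts\le-1$, and we require $(\mathsf x,\mathsf v)\in[-1,1]^2$. On $[-1,n+1]$, the first equation gives $|\xi|+|\xi'|\le P^C$, and the second then gives
\begin{equation}\label{eq:clock}
|\gamma-\ts|+|\gamma'-1|\le aP^C.
\end{equation}
In particular, the input matters only for $|\ts|\le1$, the motion is free again after $\ts=n+1$, and $|y|+|\dot y|=o(1)$ on $[0,1]$.

A solution has \emph{margin $l$} and \emph{itinerary} $(m_j)_{j=1}^n\in\zz^n$ if
\[ |\xi(\ts)-m_j|\le\tfrac12-\tfrac lK\qquad\text{for }\ts\in[j,j+\delta],\quad j=1,\dots,n. \]

\begin{lemma}[Linear response]\label{lem:response}
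Consider two solutions of~\eqref{eq:amp} with the same clock data and the same $\mathsf v$, the first having margin $l\ge2$. Let $\Delta$ denote the second minus the first, and let $u=\Delta\xi$. Suppose that $|\Delta\mathsf x|\le\beta$ and that $\kappa^2|\Delta w^\pm|\le\beta$ for $|\ts|\le1$, where $0<\beta\le10\kappa^3$.
\begin{enumerate}
\item On $[-1,n+1]$, we have $|u|,|u'|\le4\beta(K+3)^n$. The second solution has margin $l-1$ and the same itinerary as the first.
\item If $\Delta\mathsf x=0$ and $\kappa^2\Delta w^\pm\ge\beta/4$ for $|\ts|\le1$, then $u(n+1)\ge\beta K^n/5$ and $u'(n+1)>0$. The same holds with $(\Delta w,u)$ replaced by $(-\Delta w,-u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M(\ts)=\beta+\max_{[-1,\ts]}|u|$. Subtracting the clock equations gives $|\Delta\gamma''|\le a^2P^C(|\Delta\gamma|+M)$, hence $|\Delta\gamma|\le a^2P^CM$. As long as $|u|\le1/K$, we have $h(\xi+u)-h(\xi)=u$ at times in the support of $\Phi$. Using~\eqref{eq:clock}, we then obtain
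\begin{equation}\label{eq:lin}
\big|u''-\kappa^2\phi(\ts)\Delta w^\pm-K\Phi(\ts)u\big|\le aP^CM\le K^{-3}M.
\end{equation}

We first record an estimate for the equation $v''=(K\Phi+e)v$, where $|e(\ts)|\le K^{-2}$. If $|v(j)|,|v'(j)|\le1$ for some $j\in\{1,\dots,n\}$, then $v=v(j)+O(K\delta)$ on $[j,j+\delta]$ and $v=O(K)$ on $[j,j+1]$. Therefore
\begin{equation}\label{eq:transfer}
\begin{aligned}
v'(j+\ts)&=v'(j)+Kv(j)\int_0^\ts\phi+O(K^{-1})\qquad(0\le\ts\le1),\\
v(j+1)&=(K+1)v(j)+v'(j)+O(K^{-1}).
\end{aligned}
\end{equation}

By~\eqref{eq:lin}, $M$ and $|u'|$ are at most $4\beta$ on $[-1,1]$. Afterwards, comparison of the integral equations gives $M\le v$ and $|u'|\le v'$, where $v$ is the solution with $e=K^{-2}$ and $v(1)=v'(1)=4\beta$. By~\eqref{eq:transfer}, $\max\{v,v'\}$ grows by a factor at most $K+3$ per step. By~\eqref{eq:n}, $4\beta(K+3)^n\le40K^{-2}<1/K$. So the condition $|u|\le1/K$ never fails, and the first assertion follows.

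Under the hypotheses of the second assertion, both $u(1)$ and $u'(1)$ equal $\kappa^2\int\phi\,\Delta w^\pm+o(\beta)$. Hence $u(1)\ge\beta/5$ and $M(1)\le(2+o(1))\beta\le11u(1)$. As long as $u'$ stays positive, we have $M\le11u$, so $u$ solves an equation to which~\eqref{eq:transfer} applies. If $\frac12u(j)\le u'(j)\le2u(j)$, then~\eqref{eq:transfer} shows that $u'$ stays positive on $[j,j+1]$, that $u(j+1)\ge Ku(j)$, and that the same two inequalities hold at $j+1$. We conclude by induction. The estimate~\eqref{eq:lin} is unchanged when the signs are reversed.
\end{proof}

\begin{lemma}[Abundance of good data]\label{lem:good}
For any input, clock data and $\mathsf v$ as above, the set of $\mathsf x\in[-1,1]$ for which the solution has margin $3$ has Lebesgue measure at least $K^{-5}\e^{-Cn/K}$.
\end{lemma}
\begin{proof}
Consider the integer sequences $m_0,\dots,m_n$ with $m_0=m_1=0$ and
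\[ |m_{j+1}-2m_j+m_{j-1}|\le\tfrac K2-10,\qquad|m_{j+1}-m_j|\le K^2\qquad(1\le j<n). \]
At least $(K-21)^{n-1}$ sequences satisfy the first inequality. Given one, cut its second differences into blocks of length $K$. Successively reverse the sign of each block, if needed, so that its sum opposes the sum of the preceding blocks. The result satisfies both inequalities. Hence at least $(K-21)^{n-1}2^{-n/K-1}$ sequences do so.

Fix such a sequence. Write $\xi_j=\xi(j)$, and let $J_j$ be the closed interval of centre $m_j$ and radius $\frac12-\frac5K$. By~\eqref{eq:clock}, $\xi''=K\Phi(\ts)h(\xi)+O(K^{-3})$. Suppose that $\xi_i\in J_i$ for $1\le i\le j$. Then $|\xi_j-\xi_{j-1}|\le K^2+1$, so $|\xi'|\le2K^2$ on $[j-1,j+1]$, and $|\xi-\xi_j|\le2K^{-2}$ on $[j,j+\delta]$. It follows that
\[ \xi_{j+1}-2\xi_j+\xi_{j-1}=\int_{-1}^1(1-|\ts|)\,\xi''(j+\ts)\dd\ts=K(\xi_j-m_j)+O(K^{-1}), \]
and hence that
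\[ |\xi_{j+1}-2m_j+m_{j-1}-K(\xi_j-m_j)|\le4. \]
Take a compact interval of values of $\mathsf x$ on which these conditions hold and on which $\xi_j$ ranges over all of $J_j$. On it, $\xi_{j+1}$ takes every value within $K/2-9$ of $2m_j-m_{j-1}$. So $\xi_{j+1}$ maps some compact subinterval onto $J_{j+1}$.

Starting from $\xi_1=\mathsf x+o(1)$, we obtain by induction a point $|\mathsf x|\le\frac12+o(1)$ whose solution has margin $4$ and itinerary $(m_j)$. By Lemma~\ref{lem:response}, all points within $\kappa^3$ of it have margin $3$ and the same itinerary. These neighbourhoods are thus disjoint for different sequences. Since $\kappa^3>K^{-2}(K+3)^{-n-1}$ by maximality of $n$, the bound follows.
\end{proof}

\subsection{Messages from infinity}

Let $\mathsf o$ be a $2$-adic integer that is not in $\zz$. The \emph{level} $k(i)$ of $i\in\zz$ is the $2$-adic valuation of $i+\mathsf o$. A site $j$ of level $k+1$ has the two \emph{children} $j\pm2^k$, which have level $k$, and to which we give the \emph{signs} $\pm$. Every site has exactly one parent. All other sites of level $k+1$ lie at distance at least $3\cdot2^k$ from a child of $j$.

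In the region that we use, the spectator $z$ moves freely and affects nothing else. We leave it out until Section~\ref{ssec:end}. Initial data are called \emph{admissible} if, at each site $i$ of level $k$ and sign $\pm$:
\begin{itemize}
\item $|\ell_i\mp(k+1)|,|\dot\ell_i|\le\frac18$ and $|w_i|,|\dot w_i|\le1$;
\item both clocks have position within $a_k$ of $0$ and velocity within $a_k$ of $1$;
\item $(\mathsf x_i,\mathsf v_i)\in[-1,1]^2$, and the amplifier with input $w_i^0$ has margin $3$.
\end{itemize}
Here $w^0$ is the bounded solution of $\ddot w_i=w_{i+1}-2w_i+w_{i-1}$ with the given data. It satisfies $|w_i^0|\le\cosh2+\frac12\sinh2<6$ on $[0,1]$.

The response of this harmonic chain to a unit impulse at distance $d$ is
\[ G_d(t)=\sum_{l\ge0}\frac{(-1)^l\,t^{2d+2l+1}}{(2d+2l+1)\,l!\,(2d+l)!}\quad(t\ge0),\qquad G_d(t)=0\quad(t<0), \]
as one sees by expanding in powers of the discrete Laplacian. The alternating series estimate gives, for $0<t\le1$,
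\begin{equation}\label{eq:green}
\frac23\,\frac{t^{2d+1}}{(2d+1)!}\le G_d(t)\le\frac{t^{2d+1}}{(2d+1)!},\qquad|G_d'(t)|\le\frac1{(2d)!}.
\end{equation}

\begin{proposition}[Steering]\label{prop:steer}
For all admissible data and all $\eta\in\{-1,1\}^\zz$, there is a solution of~\eqref{eq:dyn} on $[0,1]$ such that the coordinates of $q_i'$ stay in $[-10,10]$, $|p_i|+|\dot p_i|\le C$, and
\begin{equation}\label{eq:read}
\eta_i\sin(2\pi y_i(1)/r_0)\ge\tfrac12\qquad\text{whenever }k(i)=0.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1: Ideal signals.} If $k(i)\ge1$, define $t_i^*=t_{k(i)}+O(a_{k(i)})$ by $\tilde c_i(0)+t_i^*\dot{\tilde c}_i(0)=t_{k(i)}$. If $k(i)=0$, set $t_i^*=1$. Let $Y_i(w)$ be the value of $y(t_i^*)$ for the amplifier at $i$ with input $w$.

Let $i$ have level $k$, and let $\|\cdot\|$ be the supremum over the window $|t-t_k'|\le\tau_k$. By Lemma~\ref{lem:response}, inputs within $3\kappa_k$ of $w_i^0$ give margin $2$. A second application of that lemma, with~\eqref{eq:n} and $a_k/\tau_k=o(1)$, yields
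\begin{equation}\label{eq:Ylip}
|Y_i(w)-Y_i(\bar w)|\le\kappa_k^{-1}\|w-\bar w\|\qquad\text{if }\|w-w_i^0\|,\ \|\bar w-w_i^0\|\le3\kappa_k.
\end{equation}

Given amplitudes $\sigma_i\in[-1,1]$ at the sites of level $k$, put $\boldsymbol\sigma_j=(\sigma_{j+2^k},\sigma_{j-2^k})$ for $k(j)=k+1$, and
\[ g_i^k(t)=\sum_{j:\,k(j)=k+1}\frac{G_{|i-j|}(t-t_j^*)}{\dot{\tilde c}_j(0)}\,\boldsymbol\sigma_j\qquad(i\in\zz). \]
Let $d=2^k$ and $\Gamma=(t_k'-t_{k+1})^{2d+1}/(2d+1)!\le1$. Then $\ln(1/\Gamma)\le C2^k(k+1)=o(P_k)$. On the window, $t-t_j^*=(t_k'-t_{k+1})(1+o(1/d))$. For $i$ of level $k$, \eqref{eq:green} shows that the coefficient of its parent in $g_i^k$ lies between $(\frac23-o(1))\Gamma$ and $(1+o(1))\Gamma$. The other coefficients come from distances at least $d+2$, and add up to at most $\Gamma/100$.

Thus $\|g_i^k\|\le2\Gamma$. If $|\sigma_i|=1$, then the component of $\sigma_ig_i^k$ selected by the sign of $i$ is at least $\Gamma/2$ on the window, whatever the other amplitudes are. The second part of Lemma~\ref{lem:response}, with $\beta=2\Gamma\kappa_k^3$, then gives
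\begin{equation}\label{eq:range}
\sigma_i\big(Y_i(w_i^0+\kappa_kg_i^k)-Y_i(w_i^0)\big)\ge\tfrac25a\Gamma\kappa^3K^n\ge a\Gamma K^{-4}\e^{-3n/K}=\e^{-o(P_k)}>r_k.
\end{equation}

\medskip\noindent\textbf{Step 2: Targets.} By induction on the level, we choose amplitudes and targets $Y_i^*$ with $|Y_i^*-Y_i(w_i^0)|\le r_{k(i)}$. At level $0$, we choose the targets so that $\sin(2\pi Y_i^*/r_0)=\eta_i$.

Suppose that the targets of level $k$ are chosen. Consider the map that replaces each $\sigma_i$ of level $k$ by the point of $[-1,1]$ nearest to $\sigma_i-Y_i(w_i^0+\kappa_kg_i^k)+Y_i^*$. It is a continuous self-map of a countable product of compact intervals, so it has a fixed point by the Schauder--Tychonoff theorem. By~\eqref{eq:range}, no coordinate of a fixed point equals $\pm1$. With these amplitudes, we therefore have
\begin{equation}\label{eq:target}
Y_i(w_i^0+\kappa_kg_i^k)=Y_i^*\qquad\text{whenever }k(i)=k.
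\end{equation}
We then choose the targets of level $k+1$ so that $|f_{k+1}(Y_j^*)-\boldsymbol\sigma_j|\le2\pi\epsilon_{k+1}^\alpha$.

\medskip\noindent\textbf{Step 3: An exact solution.} Let $\mathcal K\subset C([0,1],\rr^2)^\zz$ be the closed convex set defined by $|w_i-w_i^0|\le1$ and
\[ |w_i(t)-w_i^0(t)-\kappa_kg_i^k(t)|\le\kappa_k\epsilon_k\qquad(i\in\zz,\ k\ge0,\ t\le t_k''). \]
It contains $w^0+\sum_l\kappa_lg^l$, by~\eqref{eq:scales} and because $g^l$ vanishes on $[0,t_k'']$ for $l<k$. Given $w\in\mathcal K$, let $(y_j,c_j,\tilde c_j)$ move in the potential $V^\pm+\tilde V$ of site $j$, with input $w_j$. Let $\mathcal F_j=-\partial_w(V^\pm+\tilde V)$ along this motion, and set
\[ (\mathcal Aw)_i(t)=w_i^0(t)+\sum_j\int_0^tG_{|i-j|}(t-\bar t)\,\mathcal F_j(\bar t)\dd\bar t. \]
We claim that $\mathcal Aw\in\mathcal K$.

The emitter at $j$ is inactive before $t_j^*$. Hence~\eqref{eq:Ylip} and~\eqref{eq:target} give
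\begin{equation}\label{eq:hit}
|y_j(t_j^*)-Y_j^*|\le\epsilon_{k(j)}.
\end{equation}
Let $k(j)=k+1$. The forces due to the emitter are $O(\epsilon_{k+1}^2)$. The pulse $\epsilon_{k+1}^{-1}\psi((\tilde c_j(t)-t_{k+1})/\epsilon_{k+1})$ is therefore supported in $[t_j^*,t_j^*+2\epsilon_{k+1}]$, and its integral is $1/\dot{\tilde c}_j(0)+O(\epsilon_{k+1}^2)$. Since $|\dot y_j|\le1$, \eqref{eq:hit} gives $f_{k+1}(y_j)=\boldsymbol\sigma_j+O(\epsilon_{k+1}^\alpha)$ during the pulse. By~\eqref{eq:green} and~\eqref{eq:scales}, the emitters of level $k+1$ together contribute $\kappa_kg_i^k+o(\kappa_k\epsilon_k)$ to $(\mathcal Aw)_i$.

The only other contributions before $t_k''$ come from emitters of level at least $k+2$ and from amplifiers of level at least $k$. Each of these gives a total impulse $O(\kappa_k^2)$, so by~\eqref{eq:green} their sum is $O(\kappa_k^2)=o(\kappa_k\epsilon_k)$. Finally, $|(\mathcal Aw)_i-w_i^0|=O(\kappa_0)$ on $[0,1]$. This proves the claim.

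By continuous dependence on the input and~\eqref{eq:green}, $\mathcal A$ is continuous for the product topology, and its image consists of uniformly bounded, uniformly Lipschitz paths. The Schauder--Tychonoff theorem provides a fixed point. Add to it the free motion of the labels $\ell_i$. The resulting motion stays in the region where $\Upsilon$, $\Theta$ and the cutoffs are locally constant, so it solves~\eqref{eq:dyn}. The forces are uniformly bounded there. Since $\epsilon_0=o(r_0)$, \eqref{eq:hit} implies~\eqref{eq:read}.
\end{proof}

\subsection{The change of entropy}\label{ssec:end}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:sharp}]
Fix $b$ large enough for all of the above.

\medskip\noindent\textbf{Step 1: The initial state.} Sample $\mathsf o$ from the Haar measure, so that a given site has level $k$ with probability $2^{-k-1}$. Given $\mathsf o$, sample the data of $\ell_i,w_i,c_i,\tilde c_i$ independently and uniformly in their admissible ranges. Given all of these, sample the $(\mathsf x_i,\mathsf v_i)$ independently and uniformly among the admissible values. The resulting law is translation invariant.

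The map $(\mathsf x,\mathsf v)\mapsto(y(0),\dot y(0))$ has Jacobian $a^2/\tau$. By Lemma~\ref{lem:good}, conditionally on $\mathsf o$, the data in $\Lambda$ have a density bounded by $\prod_{i\in\Lambda}\e^{D_{k(i)}}$, where $D_k=C(\sqrt{P_k}+P_k/K_k)$. Their specific entropy is therefore at least
\[ -\sum_k2^{-k-1}D_k\ge-C\sum_k\Big(\sqrt b\,(\rho/2)^{k/2}+\frac1{b\rho^k}\Big)>-\infty. \]

\medskip\noindent\textbf{Step 2: A translation-invariant solution.} Let $\eta$ be a family of independent fair signs, independent of the data. The solutions with the properties in Proposition~\ref{prop:steer} form a nonempty compact set, whose graph as a function of the data and $\eta$ is closed; note that the levels can be read from the labels. We can thus select one solution measurably.

Average the joint law of this solution and $\eta$ over the translations in $[-l,l]$, and take a limit point as $l\to\infty$. Tightness holds because the paths are uniformly Lipschitz and the law of the data and $\eta$ does not change. We obtain a translation-invariant pair $(x^\circ(\cdot),\eta)$ that satisfies the conclusions of Proposition~\ref{prop:steer}, with $\eta$ independent of $x^\circ(0)$. Its mean energy is bounded on $[0,1]$, since $\sum_k2^{-k}(2/\rho)^k<\infty$.

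\medskip\noindent\textbf{Step 3: The spectator.} Complete $x^\circ$ with $z_i(t)=\zeta_i+t\,\eta_i'\upsilon_i$, where the $\zeta_i$ and $\upsilon_i$ are uniform on $[0,1]$, independent of each other and of everything else. We do this in two ways: (I) with $\eta'=\eta$, and (II) with $\eta'$ a new, independent family of fair signs. Both give finite-energy solutions. They have the same initial state $\mu_0$, and $s(\mu_0)$ is finite by Step~1.

Given $\eta_i'$, the pair $(z_i(1),\dot z_i(1))$ is uniform on a parallelogram of area $1$, and the two possible parallelograms have disjoint interiors. In case (II), the entropy in $\Lambda$ at time $1$ therefore equals $S(x_\Lambda^\circ(1))+\#\Lambda\ln2$. In case (I), \eqref{eq:read} shows that $x_\Lambda^\circ(1)$ determines $\eta_i'$ at every other site of $\Lambda$. The entropy is then at most $S(x_\Lambda^\circ(1))+\lceil\#\Lambda/2\rceil\ln2$. Hence
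\[ s(\mu_1^{\mathrm I})\le s(\mu_1^{\mathrm{II}})-\tfrac12\ln2, \]
and these two specific entropies cannot both equal the finite number $s(\mu_0)$.
\end{proof}

\begin{remark}
By time reversal, the specific entropy of this system can both strictly increase and strictly decrease in finite time; we do not exclude that the smaller value is $-\infty$. The specific energy is conserved, by Proposition~\ref{prop:exist}. We have not determined whether seven components per site can be reduced to one.
\end{remark}

\appendix
\section{Facts on entropy}\label{app}

All random vectors in this appendix take values in a finite product of lines and circles, and have a finite logarithmic moment. The first lemma is standard; compare~\cite[App.~A]{PR} and~\cite[Ch.~15]{Geo}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For $\mu\in\Ilog$, the limit $s(\mu)$ exists in $[-\infty,\infty)$ and equals the infimum over cubes.
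\item Let $x^{(n)}$ and $x$ have laws $\mu^{(n)},\mu\in\Ilog$. If $x_i^{(n)}\to x_i$ almost surely for every $i$, and $\sup_n\ln(1+|x_0^{(n)}|)$ is integrable, then $\limsup_ns(\mu^{(n)})\le s(\mu)$.
\item If $S(x)$ is finite and $Z$ is discrete with finite Shannon entropy $H(Z)$, then
$S(x)-H(Z)\le S(x|Z)\le S(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be the probability measure on $X\times\rr^m$ with density $\e^{-\varphi}\propto(1+|\cdot|)^{-2m-1}$. Then $S(x_\Lambda)$ equals $\#\Lambda\,\E\varphi(x_0)$ minus the relative entropy of the law of $x_\Lambda$ with respect to $\pi^{\otimes\Lambda}$. This relative entropy is nonnegative, superadditive in $\Lambda$ and weakly lower semicontinuous. Fekete's lemma gives the first assertion. Dominated convergence gives the second in each cube, and hence for the infimum. For the third, $S(x)-S(x|Z)$ is the mutual information of $x$ and $Z$, which lies in $[0,H(Z)]$.
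\end{proof}

The second lemma is a variant of de Bruijn's identity. The idea of comparing entropies through the regularity of the logarithm of a Gaussian convolution is taken from~\cite{PW}.

\begin{lemma}\label{lem:gauss}
Let $x(t)$ be a random $C^1$ path on a compact interval, with $\sup_t|\dot x(t)|\in L^2$. Let $g$ be an independent standard Gaussian vector, and let $\Sigma(t)=\operatorname{diag}(\sigma_j(t))$ be positive, deterministic and $C^1$. Put $y=x+\Sigma g$ and $\hat g(t)=\E[g\,|\,y(t)]$. Then $S(y(t))$ is finite, is at least $S(x(t))$, and is Lipschitz in $t$. For almost every $t$,
\begin{equation}\label{eq:debruijn}
\frac{\mathrm d}{\mathrm dt}S(y)=\E[\hat g\cdot\Sigma^{-1}\dot x]+\sum_j\frac{\dot\sigma_j}{\sigma_j}\,\E[\hat g_j^2].
\end{equation}
In particular, for fixed $x$, we have $|S(x+\Sigma g)-S(x+\Sigma'g)|\le\sum_j|\ln(\sigma_j/\sigma_j')|$.
\end{lemma}
\begin{proof}
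Fix $t$. The density $\varrho$ of $y$ is bounded and $y$ has a logarithmic moment, so $S(y)$ is finite. Also, $S(y)\ge S(y|g)=S(x)$. Lift $\varrho$ periodically to Euclidean space. Being a superposition of Gaussians, it satisfies $-\nabla\ln\varrho(y)=\Sigma^{-1}\hat g$, and the function $\ln\varrho+\frac12|\Sigma^{-1}\cdot|^2$ is convex, as the logarithm of a Laplace transform. For any square-integrable random vector $v$, Gibbs' inequality therefore gives
\[ S(y+v)\le-\E\ln\varrho(y+v)\le S(y)+\E[\hat g\cdot\Sigma^{-1}v]+\tfrac12\E|\Sigma^{-1}v|^2. \]
Take $v=\int_t^{t'}\dot y$. Exchanging the roles of $t$ and $t'$ proves the Lipschitz property. At a point of differentiability, letting $t'\to t$ from both sides shows that the derivative equals $\E[\hat g\cdot\Sigma^{-1}\dot y]$. This is~\eqref{eq:debruijn}, because $\E[\hat g_jg_j]=\E[\hat g_j^2]$. For the last claim, interpolate $\ln\sigma_j$ linearly and use $\E[\hat g_j^2]\le1$.
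\end{proof}

\end{document}
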